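\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\br{{\bf r}}
\def\cL{\mathcal{L}}
\def\re{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Norm continuity and growth bounds of dominated positive semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine to what extent a positive $C_0$-semigroup on a Banach lattice
inherits norm continuity and differentiability from a semigroup that
dominates it. Immediate norm continuity is always inherited. Eventual norm
continuity is not, but it forces a gap between the critical growth bound and
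the growth bound of the dominated semigroup, and we find the optimal size of
this gap. In particular, spectral bound and growth bound agree for every
positive semigroup that lies below a single operator during some time
interval. For differentiability, we find the exact growth condition on the
derivative of the dominating semigroup that guarantees inheritance. The
extremal examples come from an age-structured population with an internal
clock.
\end{abstract}

\section{Introduction}

Let $S=(S(t))_{t\ge0}$ be a $C_0$-semigroup on a Banach space $X$, with
generator $B$. Its growth bound and its spectral bound are
\[
\omega(S)=\lim_{t\to\infty}\frac1t\ln\|S(t)\|,
\qquad
s(B)=\sup\{\re\lambda;\ \lambda\in\sigma(B)\}.
\]
If $X$ is real, spectral notions refer to the complexification. The spectral
radius of $S(t)$, $t>0$, is $\br(S(t))=e^{t\omega(S)}$. One always has
$s(B)\le\omega(S)$, and the usual way to obtain equality is to show that $S$
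depends regularly on time.

$S$ is called {\em eventually norm continuous} if $t\mapsto S(t)$ is
continuous in operator norm on some interval $(\tau,\infty)$. It is called
{\em eventually differentiable} if $S(t)X\subseteq D(B)$ for all $t$ in such
an interval, and then $S'(t)=BS(t)$ is a bounded operator. If $\tau=0$ is
possible, ``eventually'' is replaced by ``immediately''. Analytic semigroups
have all four properties, and each of the four implies $s(B)=\omega(S)$
\cite[II.4, IV.3]{EN}.

\subsection{Domination}

By an {\em ordered Banach space} we mean a real Banach space $X$ with a closed
cone $X_+$ that is normal and generating. Banach lattices are the main
examples. $\cL(X)$ denotes the algebra of bounded linear operators on $X$. For
$A,A'\in\cL(X)$, we write $A\le A'$ if $(A'-A)X_+\subseteq X_+$. All semigroups
in this paper are $C_0$-semigroups.

\begin{definition}
A semigroup $S$ is {\em dominated} by a semigroup $T$ if
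$0\le S(t)\le T(t)$ for all $t\ge0$.
\end{definition}

Domination arises when absorption or mortality is added to a model, or when a
birth or scattering kernel is decreased. Often $T$ is explicitly known while
$S$ is not, and the difference of the generators need not be a relatively
bounded operator.

How much of the regularity of $T$ is passed on to $S$ by the inequality alone?

\subsection{The critical growth bound}

We measure the failure of norm continuity by
\begin{equation}
\delta_S(t)=\limsup_{h\to0+}\|S(t+h)-S(t)\|,
\qquad
\omega_c(S)=\limsup_{t\to\infty}\frac1t\ln\delta_S(t),
\end{equation}
with $\ln0=-\infty$. The number $\omega_c(S)\le\omega(S)$ is known as the
{\em critical growth bound} or the growth bound of the local variation
\cite{NP,Bla}; see also \cite{Thi}. It is $-\infty$ if $S$ is eventually norm
continuous. We will use the following result of Mart\'inez and Maz\'on
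\cite{MM}:
\begin{equation}\label{eq:MM}
\omega_c(S)<\omega(S)\quad\Longrightarrow\quad s(B)=\omega(S).
\end{equation}

\subsection{Inherited regularity}

Throughout the paper, let
\[
g(s)=\frac{\sin\pi s}{\pi},\qquad 0\le s\le1 .
\]
For an immediately differentiable semigroup $T$, let
\[
d(T)=\limsup_{t\to0+}\ t\ln^+\|T'(t)\| .
\]
The next theorem answers our question for all four regularity properties.

\begin{theorem}\label{th:main}
Let $X$ be a Banach lattice and let $S$ be dominated by $T$.
\begin{itemize}
\item[(a)] If $T$ is immediately norm continuous, so is $S$.

\item[(b)] Let $T$ be norm continuous on $[\tau,\infty)$, $\tau>0$. Then
$s(B)=\omega(S)$. If $\omega(S)>-\infty$ and
$\varrho=e^{\tau(\omega(S)-\omega(T))}$, then
\begin{equation}\label{eq:main}
\omega_c(S)\le\omega(T)+\frac1\tau\ln g\big(\min\{\varrho,1/2\}\big)<\omega(S).
\end{equation}
The first inequality is optimal for every $\varrho\in(0,1]$. $S$ need not be
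eventually norm continuous, even if $T$ is eventually differentiable.

\item[(c)] Let $T$ be immediately differentiable. Then $S$ is immediately
differentiable if $d(T)=0$ and eventually differentiable if $d(T)<\infty$.
The first conclusion can fail with arbitrarily small $d(T)>0$. The second can
fail under any bound $t\ln\|T'(t)\|\le w(t)$ for small $t$ with
$w(t)\to\infty$ as $t\to0+$.
\end{itemize}
\end{theorem}

The affirmative statements are contained in Theorems \ref{th:gap},
\ref{th:immediate} and \ref{th:diff}, and the examples in Theorems
\ref{th:sharp} and \ref{th:nondiff}. For (a) and (b), the upper bound does not
have to be a semigroup (Section \ref{sec:majorant}). For (a) and (c), the space
does not have to be a lattice (Section \ref{sec:ordered}).

For analyticity, the question was asked by Arendt and answered in the
affirmative by Gl\"uck \cite{Glu}, whose paper is the closest predecessor of
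ours. For spectral properties of dominated operators, see R\"abiger and Wolff
\cite{RW}. If $X$ is an $L^1$-space and $S$ is obtained from $T$ by an
absorption term, the preservation of analyticity can be found in Arendt and
Batty \cite{ArBa} and that of immediate norm continuity in Mokhtar-Kharroubi
\cite{Mok}. To our knowledge, the question for general dominated semigroups
has been open for each of the four properties.

Analyticity can be read off from the resolvent of the generator. The same is
true for immediate norm continuity of positive semigroups on $L^p$,
$1<p<\infty$ \cite{GW}, but the corresponding criterion fails on general
Banach spaces \cite{Mat,CT}. Similarly, $s(B)=\omega(S)$ holds for all positive
semigroups on $L^p$ \cite{Wei} but not on all Banach lattices \cite{GVW}.
Bounded perturbations, with no order assumption, can destroy eventual norm
continuity \cite{Phi} and differentiability \cite{Ren}. Growth conditions on
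$\|T'(t)\|$ that prevent the latter are studied in \cite{DHW}.

We work with the semigroups rather than the resolvents. A small time shift in
$S(n\tau)=S(\tau)^n$ can be distributed over the $n$ factors in many ways. We
average over these ways and use the upper bound in each factor separately.

\section{More on positive operators and semigroups}

\subsection{From order bounds to norm bounds}

Let $X$ be an ordered Banach space. Every $x\in X$ is the difference of two
positive vectors whose norms are at most a fixed multiple of $\|x\|$. Together
with normality, this provides some $c_X\ge1$ such that, for $A,A'\in\cL(X)$,
\begin{equation}\label{eq:normal}
-A'\le A\le A'\quad\Longrightarrow\quad\|A\|\le c_X\|A'\| .
\end{equation}
On a Banach lattice, $|Ax|\le A'|x|$, and so $c_X=1$. In particular,
$0\le A\le A'$ implies $\br(A)\le\br(A')$.

\subsection{Lifting and decomposing operators}

The following device is common in the spectral theory of semigroups
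(cf.\ \cite{NP,Glu}).

\begin{lemma}\label{le:lift}
Let $X$ be a Banach lattice. There are a Dedekind complete Banach lattice $Z$
and a linear multiplicative map $(A_k)\mapsto[A_k]$ from the bounded sequences
in $\cL(X)$ to $\cL(Z)$ such that $\|[A_k]\|=\limsup_k\|A_k\|$, and
$[A_k]\ge0$ if all $A_k\ge0$.
\end{lemma}

\begin{proof}
The sequence $(A_k)$ acts componentwise on the Banach lattice
$\ell^\infty(X)/c_0(X)$, with norm $\limsup_k\|A_k\|$. Let $Z$ be the bidual of
this lattice and $[A_k]$ the second adjoint of this operator.
\end{proof}

\begin{lemma}\label{le:decomp}
Let $Z$ be a Dedekind complete Banach lattice, $I$ a finite set, and
$0\le V_j\le U$ in $\cL(Z)$ for $j\in I$. Then there are positive operators
$U_J$, $J\subseteq I$, such that
\[
U=\sum_{J\subseteq I}U_J,\qquad V_j=\sum_{J\ni j}U_J,\quad j\in I .
\]
\end{lemma}

\begin{proof}
The regular operators on $Z$ form a vector lattice and thus have the Riesz
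decomposition property \cite[Ch.1]{AB}. We use induction on $|I|$, the case
$I=\emptyset$ being trivial. If $U=\sum_JU_J$ is a decomposition for $I$ and
$0\le V_i\le U$ for a new index $i$, then $V_i=\sum_JU'_J$ with
$0\le U'_J\le U_J$. Assign $U'_J$ to $J\cup\{i\}$ and $U_J-U'_J$ to $J$.
\end{proof}

\subsection{The function $\delta_S$}

\begin{lemma}\label{le:delta}
Let $S$ be a semigroup with generator $B$.
\begin{itemize}
\item[(a)] If $\delta_S(t)=0$, then $S$ is norm continuous on $[t,\infty)$.
\item[(b)] $e^{\tau\omega_c(S)}=\limsup_{n\to\infty}\delta_S(n\tau)^{1/n}$ for
every $\tau>0$.
\item[(c)] If $\lambda\in\R$ and $\lambda+ik$ is an eigenvalue of $B$ for all
$k\in\N$, then $\omega_c(S)\ge\lambda$. In particular, $S$ is not eventually
norm continuous.
\end{itemize}
\end{lemma}

\begin{proof}
(a) and (b) follow from
$\|S(t+s+h)-S(t+s)\|\le\|S(s)\|\,\|S(t+h)-S(t)\|$ and the local boundedness of
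$S$. In (c), the operator $S(t+\pi/k)-S(t)$ has an eigenvalue of modulus
$e^{\lambda t}(1+e^{\lambda\pi/k})$. So $\delta_S(t)\ge2e^{\lambda t}$.
\end{proof}

\section{Polynomials with coefficients zero and one}

For $N\in\N$ and $J\subseteq I_N=\{0,\dots,N-1\}$, we set
\[
p_J(z)=\frac1N\sum_{j\in J}z^j,\qquad s_J=\frac{|J|}N .
\]
Among the functions on the circle with values in $[0,1]$ and mean $s$, the
indicator function of an arc has the largest first Fourier coefficient, of
modulus $g(s)$. We need a discrete version of this classical fact.

\begin{lemma}\label{le:arc}
Let $\epsilon,\epsilon'>0$. There exist $K,N\in\N$ such that
$|p_J(z)|\le g(s_J)+\epsilon'$ whenever $J\subseteq I_N$, $|z|=1$ and
$|1-z^K|>\epsilon$.
\end{lemma}

\begin{proof}
For $s\in[0,1]$, let $F_s(w)=(\re w-\cos\pi s)^+$, $|w|=1$. The mean of $F_s$
over the circle is $g(s)-s\cos\pi s$. These functions have values in $[0,2]$
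and Lipschitz constant at most $1$. Hence there is some $D\in\N$, independent
of $s$, such that $F_s$ differs by at most $\epsilon'/2$ from its Fej\'er mean
$\sum_{|l|\le D}c_lw^l$. Here $|c_l|\le2$ and $c_0$ is the mean of $F_s$.

Let $K=D!$. If $|z|=1$ and $|1-z^K|>\epsilon$, then $|1-z^l|>\epsilon/K$ for
$0<|l|\le D$, because $l$ divides $K$. So
$|N^{-1}\sum_{j\in I_N}z^{jl}|\le2K/(N\epsilon)$ for these $l$. Let $s=s_J$ and
choose $|\zeta|=1$ with $\zeta p_J(z)=|p_J(z)|$. Then
\[
\begin{split}
|p_J(z)|=\frac1N\sum_{j\in J}\re(\zeta z^j)
&\le s\cos\pi s+\frac1N\sum_{j\in I_N}F_s(\zeta z^j)\\
&\le g(s)+\frac{\epsilon'}2+\frac{8DK}{N\epsilon}.
\end{split}
\]
Now choose $N$ large.
\end{proof}

For ${\bf J}=(J_0,\dots,J_{n+1})$ with $J_i\subseteq I_N$, let $a_l({\bf J})$
be the coefficient of $z^l$ in $p_{J_0}(z)\cdots p_{J_{n+1}}(z)$.

\begin{proposition}\label{pr:coeff}
Let $n\in\N$ and $\epsilon>0$. There exist $K,N\in\N$ such that
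\[
N\,|a_{l+K}({\bf J})-a_l({\bf J})|\le2\prod_{i=1}^ng(s_{J_i})+\epsilon
\]
for all $l\ge0$ and all $J_0,\dots,J_{n+1}\subseteq I_N$.
\end{proposition}

\begin{proof}
Choose $K$ and $N$ from Lemma \ref{le:arc} with $\epsilon'=\epsilon/(2n)$. We
claim that
\begin{equation}\label{eq:sup}
|1-z^K|\prod_{i=1}^n|p_{J_i}(z)|\le2\prod_{i=1}^ng(s_{J_i})+\epsilon,
\qquad|z|=1 .
\end{equation}
All the numbers $|p_{J_i}(z)|$ and $g(s_{J_i})$ lie in $[0,1]$. This proves the
claim if $|1-z^K|\le\epsilon$. Otherwise we apply Lemma \ref{le:arc} to one
factor at a time and obtain
$\prod_i|p_{J_i}(z)|\le\prod_ig(s_{J_i})+n\epsilon'$, which again gives
(\ref{eq:sup}).

With $\mu$ denoting the normalized arc length measure,
\[
a_{l+K}({\bf J})-a_l({\bf J})
=\int z^{-l-K}(1-z^K)\prod_{i=0}^{n+1}p_{J_i}(z)\,\mu(dz).
\]
By Parseval's identity, $\int|p_J|^2d\mu=s_J/N\le1/N$. So
$\int|p_{J_0}p_{J_{n+1}}|\,d\mu\le1/N$, and the assertion follows from
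(\ref{eq:sup}).
\end{proof}

We will also compare $g$ with power functions. For $0<\sigma\le1/2$, let
\[
\alpha(\sigma)=\pi\sigma\cot\pi\sigma\in[0,1).
\]
Since $sg'(s)/g(s)=\pi s\cot\pi s$ decreases on $(0,1)$, the function
$g(s)s^{-\alpha(\sigma)}$ has its maximum at $s=\sigma$. With $0^0=1$,
\begin{equation}\label{eq:power}
g(s)\le g(\sigma)\,(s/\sigma)^{\alpha(\sigma)},\qquad0\le s\le1 .
\end{equation}

\section{Semigroups with a majorant}\label{sec:majorant}

In this section, $X$ is a Banach lattice and $S$ is a positive semigroup on
$X$ with generator $B$.

\begin{definition}
Let $\tau>0$. An operator $U\in\cL(X)$ is a {\em majorant of $S$ at $\tau$} if,
for all small $h>0$, there are $U(h)\in\cL(X)$ such that
\[
S(\tau+h)\le U(h)\qquad\hbox{and}\qquad\|U(h)-U\|\to0,\quad h\to0+ .
\]
\end{definition}

By strong continuity, $S(\tau)\le U$ for any majorant $U$ at $\tau$. If
$S(t)\le U$ for all $t$ in some interval $(\tau,\tau')$, then $U$ is a majorant
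at $\tau$. If $S$ is dominated by a semigroup $T$ that is norm continuous on
$[\tau,\infty)$, then $T(\tau)$ is a majorant at $\tau$.

\begin{proposition}\label{pr:key}
Let $U$ be a majorant of $S$ at $\tau$ and $M=\sup_{0\le t\le\tau}\|S(t)\|$.
Let $0<\sigma\le1/2$ and $\alpha=\alpha(\sigma)$. Then, for all $n\in\N$,
\[
\delta_S((n+3)\tau)\le2(n+2)M^2\|U\|^2
\Big(\frac{g(\sigma)}{\sigma^\alpha}\Big)^n
\|S(n\tau)\|^\alpha\,\|U^n\|^{1-\alpha}.
\]
\end{proposition}

The use of H\"older's inequality at the end of the proof goes back to
Kingman's convexity theorem for the spectral radius \cite{Kin}.

\begin{proof}
Fix $n\in\N$ and $\epsilon>0$, and let $K,N$ be as in Proposition
\ref{pr:coeff}. Choose positive numbers $h_k\to0$ such that
\[
\|S((n+3)\tau+Kh_k)-S((n+3)\tau)\|\to\delta_S((n+3)\tau).
\]
With the notation of Lemma \ref{le:lift}, define for integers $j,l\ge0$
\[
V_j=[S(\tau+jh_k)],\qquad G_l=[S((n+2)\tau+lh_k)],\qquad\tilde U=[U].
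\]
Since $U$ is a majorant, $0\le V_j\le\tilde U$ for all $j$. By the semigroup
law, $V_{j_0}\cdots V_{j_{n+1}}=G_l$ whenever $j_0+\dots+j_{n+1}=l$. In
particular, $0\le G_l\le\tilde U^{n+2}$.

We apply Lemma \ref{le:decomp} to $\tilde U$ and $V_j$, $j\in I_N$, and obtain
operators $U_J\ge0$. Let $W_l=a_l(I_N,\dots,I_N)$. Then
\begin{equation}\label{eq:expand}
W_lG_l
=\frac1{N^{n+2}}\sum_{\substack{j_0,\dots,j_{n+1}\in I_N\\ j_0+\dots+j_{n+1}=l}}
V_{j_0}\cdots V_{j_{n+1}}
=\sum_{\bf J}a_l({\bf J})\,U_{J_0}\cdots U_{J_{n+1}} .
\end{equation}
Set $Q=\sum_Jg(s_J)U_J$. All products on the right of (\ref{eq:expand}) are
positive operators. So Proposition \ref{pr:coeff} implies
\[
\pm N(W_{l+K}G_{l+K}-W_lG_l)\le2\tilde UQ^n\tilde U+\epsilon\tilde U^{n+2}.
\]
Since $g(1)=0$, the same proposition gives $N|W_{l+K}-W_l|\le\epsilon$. Hence
\[
\pm NW_l(G_{l+K}-G_l)\le2\tilde UQ^n\tilde U+2\epsilon\tilde U^{n+2}.
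\]
The numbers $W_l$ add up to $1$, and at most $(n+2)N$ of them are nonzero. We
choose $l$ with $NW_l\ge1/(n+2)$. For large $k$, the operator $S(\tau-lh_k)$ is
defined and has norm at most $M$. Multiplying by it and using
(\ref{eq:normal}), we find
\begin{equation}\label{eq:deltaQ}
\begin{split}
\delta_S((n+3)\tau)&\le M\|G_{l+K}-G_l\|\\
&\le2(n+2)M\big(\|U\|^2\|Q^n\|+\epsilon\|U\|^{n+2}\big).
\end{split}
\end{equation}

To estimate $Q^n$, let
\[
V=\sum_Js_JU_J=\frac1N\sum_{j\in I_N}V_j .
\]
$V^n$ is a convex combination of operators $[S(n\tau+jh_k)]$. So
$\|V^n\|\le M\|S(n\tau)\|$. For $x\in Z_+$ and $x^*\in Z^*_+$, the numbers
$\langle x^*,U_{J_1}\cdots U_{J_n}x\rangle$ are nonnegative. Let
$\theta=g(\sigma)\sigma^{-\alpha}$. By (\ref{eq:power}) and H\"older's
inequality,
\[
\begin{split}
\langle x^*,Q^nx\rangle
&\le\theta^n\sum_{J_1,\dots,J_n}(s_{J_1}\cdots s_{J_n})^\alpha
\langle x^*,U_{J_1}\cdots U_{J_n}x\rangle\\
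&\le\theta^n\langle x^*,V^nx\rangle^\alpha\,
\langle x^*,\tilde U^nx\rangle^{1-\alpha}.
\end{split}
\]
Since $Q\ge0$ and $M\ge1$, this shows
$\|Q^n\|\le M\theta^n\|S(n\tau)\|^\alpha\|U^n\|^{1-\alpha}$. This bound does
not depend on $\epsilon$. We insert it in (\ref{eq:deltaQ}) and let
$\epsilon\to0$.
\end{proof}

\begin{theorem}\label{th:gap}
Assume that $S$ has a majorant $U$ at some $\tau>0$. Then $s(B)=\omega(S)$. If
$\omega(S)>-\infty$, then
\[
e^{\tau\omega_c(S)}\le\br(U)\,g(\sigma)<\br(S(\tau)),
\qquad
\sigma=\min\Big\{\frac{\br(S(\tau))}{\br(U)},\frac12\Big\}.
\]
\end{theorem}

\begin{proof}
If $\omega(S)=-\infty$, also $s(B)=-\infty$. Otherwise
$0<\br(S(\tau))\le\br(U)$. We take $n$th roots in Proposition \ref{pr:key}. By
Lemma \ref{le:delta} (b),
\[
e^{\tau\omega_c(S)}\le\br(U)\,g(\sigma)
\Big(\frac{\br(S(\tau))}{\sigma\,\br(U)}\Big)^{\alpha(\sigma)} .
\]
The last factor is $1$, because its base is $1$ if $\sigma<1/2$ and its
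exponent is $0$ if $\sigma=1/2$. Further
$\br(U)g(\sigma)<\br(U)\sigma\le\br(S(\tau))$. So $\omega_c(S)<\omega(S)$, and
(\ref{eq:MM}) applies.
\end{proof}

The choice $U=T(\tau)$ gives (\ref{eq:main}). We now keep the total time fixed
and let $\tau$ tend to $0$.

\begin{theorem}\label{th:immediate}
Let $c>0$ and $0\le\gamma<1/2$. Assume that, at each $\tau\in(0,1)$, $S$ has a
majorant of norm at most $c\tau^{-\gamma}$. Then $S$ is immediately norm
continuous.
\end{theorem}

\begin{proof}
Let $0<t\le1$ and $M=\sup_{0\le s\le1}\|S(s)\|$. For $n\in\N$, we apply
Proposition \ref{pr:key} with
\[
\tau=\frac t{n+3},\qquad c_n=\max\{2,c\tau^{-\gamma}\},\qquad\sigma=\frac1{c_n}.
\]
Since $\|U\|\le c_n$, we have $\sigma^{-\alpha n}\|U^n\|^{1-\alpha}\le c_n^n$.
By Euler's product formula, $g(\sigma)/\sigma\le1-\sigma^2$. Hence
\[
\delta_S(t)\le2(n+2)M^3c_n^2\,\big(1-c_n^{-2}\big)^n .
\]
As $c_n^2=O(n^{2\gamma})$ and $2\gamma<1$, the right hand side tends to $0$.
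Apply Lemma \ref{le:delta} (a).
\end{proof}

The case $\gamma=0$ contains Theorem \ref{th:main} (a). The theorem is false
for $\gamma=1/2$ (Remark \ref{re:half}).

\begin{remark}
Both theorems depend on the lattice structure. Let
$X=\R\times\ell^2(\N,\C)$ be ordered by the normal generating cone
$\{(r,z);\ \|z\|\le r\}$. Let $S(t)(r,z)=(r,(e^{ikt}z_k)_k)$ and
$U(r,z)=(2r,0)$. Then $0\le S(t)\le U$ for all $t$, while
$\omega_c(S)=\omega(S)=0$ by Lemma \ref{le:delta} (c).
\end{remark}

\section{Domination on ordered Banach spaces}\label{sec:ordered}

In this section, $X$ is an ordered Banach space and $S$ is dominated by $T$.
The semigroup law for $T$ takes the place of the Riesz decomposition. The next
lemma is a discrete form of Duhamel's formula.

\begin{lemma}\label{le:telescope}
Let $n\in\N$, $\tau>0$ and
\[
\Phi(A)=\frac1n\sum_{k=0}^{n-1}S((n-1-k)\tau)\,A\,S(k\tau),\qquad A\in\cL(X).
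\]
If $0\le s\le\tau$ and $t=(n-1)\tau+s$, then
$0\le\Phi(T(s))-S(t)\le\frac1nT(t)$.
\end{lemma}

\begin{proof}
Let $F(r)=T(t-r)S(r)$ for $0\le r\le t$. If $0\le r\le r+h\le t$,
\[
F(r)-F(r+h)=T(t-r-h)\big(T(h)-S(h)\big)S(r)\ge0 .
\]
So $F$ is decreasing. Since $\Phi(S(s))=S(t)$ and $S\le T$,
\[
0\le n\big(\Phi(T(s))-S(t)\big)\le\sum_{k=0}^{n-1}\big(F(k\tau)-F(k\tau+s)\big).
\]
The intervals $(k\tau,k\tau+s)$ are disjoint. So the sum is at most
$F(0)-F(t)\le T(t)$.
\end{proof}

Let $M\ge1$ be a bound for $\|S(\cdot)\|$ and $\|T(\cdot)\|$ on $[0,2n\tau]$.
We use the lemma with $2\tau$ in place of $\tau$, once for $s=\tau$ and once
for $s=\tau+h$. By (\ref{eq:normal}), for $0\le h\le\tau$,
\begin{equation}\label{eq:modulus}
\|S((2n-1)\tau)(S(h)-I)\|\le\frac{2c_XM}n+M^2\|T(\tau+h)-T(\tau)\| .
\end{equation}

\begin{theorem}\label{th:ideal}
\begin{itemize}
\item[(a)] If $T$ is immediately norm continuous, so is $S$.
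\item[(b)] Every closed two-sided ideal of $\cL(X)$ that contains all $T(t)$,
$t>0$, contains all $S(t)$, $t>0$.
\end{itemize}
\end{theorem}

For compact and for strictly singular operators on Banach lattices, (b) also
follows from the theorems on powers of dominated operators in
\cite[Ch.5]{AB} and \cite{FHT}.

\begin{proof}
(a) Let $t>0$ and $\tau=t/(2n-1)$. By (\ref{eq:modulus}),
$\delta_S(t)\le2c_XM/n$, where $M$ is a bound on $[0,2t]$. Let $n\to\infty$.

(b) We use Lemma \ref{le:telescope} with $s=\tau=t/n$. The operator
$\Phi(T(s))$ belongs to the ideal, and its distance from $S(t)$ is at most
$c_X\|T(t)\|/n$.
\end{proof}

\begin{theorem}\label{th:diff}
Let $T$ be immediately differentiable. If $d(T)<\infty$, then $S$ is eventually
differentiable. If $d(T)=0$, then $S$ is immediately differentiable.
\end{theorem}

\begin{proof}
Multiplying both semigroups by the same exponential does not change $d(T)$. So
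we can assume that they are bounded by $M\ge1$ on $[0,\infty)$. Fix $n$ with
$2c_XM/n\le1/16$ and let $\nu=2n-1$. Let $d>d(T)$ and $t>\nu d/\ln2$. It is
enough to show that $S(t)X\subseteq D(B)$.

For $k\in\N$, let $\tau_k=t/(\nu k)$ and $\eta_k=e^{-d/\tau_k}$. Then
$\eta_k\|T'(\tau_k)\|\to0$, $\eta_k/\tau_k\to0$, and $\eta_k^{-2}=q^k$ with
$q=e^{2\nu d/t}<4$. Since
$\|T(\tau_k+h)-T(\tau_k)\|\le Mh\|T'(\tau_k)\|$, (\ref{eq:modulus}) shows that,
for large $k$,
\[
\|S(t/k)(I-S(h))\|\le1/8,\qquad0\le h\le2\eta_k .
\]
Let $E_k=\eta_k^{-1}\int_0^{\eta_k}S(h)\,dh$ as a strong integral. $E_k^2$ is
an average of operators $S(h)$ with $0\le h\le2\eta_k$. So
$\|S(t/k)(I-E_k^2)\|\le1/8$, and
\[
Y_k=S(t)\big(I-(I-E_k^2)^k\big)
=\sum_{j=1}^k(-1)^{j+1}\binom kjS(t)E_k^{2j}
\]
satisfies $\|S(t)-Y_k\|\le8^{-k}$ for large $k$. The operator $E_k^2$ maps $X$
into $D(B^2)$, and $B^2E_k^2=\eta_k^{-2}(S(\eta_k)-I)^2$. Thus $Y_k$ maps $X$
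into $D(B^2)$, and $\|B^2Y_k\|\le4M(2q)^k$.

The Landau--Kallman--Rota inequality states that
$\|Bx\|^2\le4M^2\|x\|\,\|B^2x\|$ for $x\in D(B^2)$ \cite[Sec.1.2]{Paz}. It
implies
\[
\|B(Y_{k+1}-Y_k)\|^2=O\big((q/4)^k\big).
\]
So $(BY_k)$ converges in $\cL(X)$, while $Y_k\to S(t)$. Since $B$ is closed,
$S(t)X\subseteq D(B)$.
\end{proof}

\section{Application to an age-structured population with an internal clock}

We consider individuals that live for one unit of time and give birth at age
$a$ at the rate $b(a)$. Each carries a clock with a frequency $k\in\N$ and a
phase $\vartheta\in\T=\R/2\pi\Z$. A newborn inherits the frequency of its
parent and receives a uniformly distributed phase. It is viable only if this
phase is within $\pi\sigma$ of the current phase of the parent, where
$0<\sigma\le1$. For $\sigma=1$ all newborns are viable.

\subsection*{The clock and birth operators}

Let $1\le p<\infty$ and $Y=L^p(\N\times\T)$. For $y\in Y$, define
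\[
(R(t)y)(k,\vartheta)=y(k,\vartheta+kt),\qquad
(P_\sigma y)(k,\vartheta)=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}
y(k,\vartheta+\varphi)\,d\varphi .
\]
$R$ is a $C_0$-group of positive isometries. Further $0\le P_\sigma\le P_1$,
$\|P_\sigma\|=\sigma$, and $P_1R(t)=R(t)P_1=P_1$. Let $y_k$ be the complex
function that equals $e^{i\vartheta}$ on $\{k\}\times\T$ and vanishes
elsewhere. Then
\begin{equation}\label{eq:modes}
R(t)y_k=e^{ikt}y_k,\qquad P_\sigma y_k=g(\sigma)y_k .
\end{equation}

\begin{remark}\label{re:half}
Let $H$ be the heat semigroup on $Y$ in the variable $\vartheta$. Its kernel is
$O(t^{-1/2})$ for $0<t\le1$. So, with some $c>0$, the semigroup $R(t)H(t)$
satisfies $0\le R(t)H(t)\le ct^{-1/2}P_1$ for these $t$. Its generator has the
eigenvalues $-1+ik$ with eigenvectors $y_k$. By Lemma \ref{le:delta} (c),
Theorem \ref{th:immediate} fails for $\gamma=1/2$.
\end{remark}

\subsection*{The renewal equation}

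Let $0<\epsilon\le1/2$. Let $b\ge0$ be a $C^\infty$ function on $\R$ with
support in $(1-\epsilon,1)$ and integral $1$. The state space is the space
$X=L^p((0,1),Y)$ of birth histories, which is again an $L^p$-space. For
$f\in X$, the birth rate $\beta:(-1,\infty)\to Y$ is determined by
$\beta(-a)=f(a)$, $0<a<1$, and
\begin{equation}\label{eq:renewal}
\beta(t)=\int_0^1b(a)P_\sigma R(a)\beta(t-a)\,da,\qquad t\ge0 .
\end{equation}
Since $b$ vanishes on $[0,1/2]$, this equation is uniquely solved step by step
on intervals of length $1/2$. We set
\[
(S_\sigma(t)f)(a)=\beta(t-a),\qquad T=S_1 .
\]
For $r>0$, let $\lambda(r)$ be the real solution of the Euler--Lotka equation
\[
r\int_0^1b(a)e^{-\lambda a}\,da=1 .
\]
It lies between $\ln r$ and $(\ln r)/(1-\epsilon)$.

\begin{lemma}\label{le:model}
\begin{itemize}
\item[(a)] $S_\sigma$ is a semigroup that is dominated by $T$, and
$\omega(S_\sigma)=\lambda(\sigma)$. $T$ is bounded and $\omega(T)=0$.
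\item[(b)] $T$ is eventually differentiable, and there is some $L>0$ such that
$\|T(t+h)-T(t)\|\le Lh$ for $t\ge1$, $h\ge0$.
\item[(c)] If $\sigma<1$, the generator of $S_\sigma$ has the eigenvalues
$\lambda(g(\sigma))+ik$, $k\in\N$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By (\ref{eq:renewal}),
$\|\beta(t)\|\le\sigma\int_0^1b(a)\|\beta(t-a)\|\,da$ for $t\ge0$. The first
two steps give $\|\beta(t)\|\le Ce^{\lambda(\sigma)t}\|f\|$ on $[0,1]$, with
$C$ independent of $f$. By the definition of $\lambda(\sigma)$, this bound is
preserved in all further steps. So $\|S_\sigma(t)\|=O(e^{\lambda(\sigma)t})$.
The semigroup law follows from uniqueness, and strong continuity from the
continuity of translations in $L^p$. Positivity and domination follow step by
step from $0\le P_\sigma\le P_1$. If $y\in Y$ does not depend on $\vartheta$,
then $\beta(t)=e^{\lambda(\sigma)t}y$ solves (\ref{eq:renewal}). So
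$\omega(S_\sigma)=\lambda(\sigma)$. Finally $\lambda(1)=0$.

(b) For $\sigma=1$, (\ref{eq:renewal}) becomes
$\beta(t)=P_1\int_{-1}^\infty b(t-s)\beta(s)\,ds$. So $\beta$ is $C^\infty$ on
$[0,\infty)$, and
\[
\|\beta'(t)\|\le\|b'\|_\infty\|T(t)f\|\le L\|f\|,\qquad t\ge0,
\]
with $L$ independent of $t$ and $f$. For $t\ge1$, $T(t)f$ involves only the
values of $\beta$ on $[0,\infty)$. Hence $t\mapsto T(t)f$ is differentiable on
$[1,\infty)$, with derivative bounded by $L\|f\|$.

(c) Let $\mu=\lambda(g(\sigma))+ik$. By (\ref{eq:modes}),
$\beta(t)=e^{\mu t}y_k$ solves (\ref{eq:renewal}). So $f(a)=e^{-\mu a}y_k$
satisfies $S_\sigma(t)f=e^{\mu t}f$.
\end{proof}

\subsection{Optimality of the gap}

\begin{theorem}\label{th:sharp}
Let $1\le p<\infty$, $0<\varrho\le1$ and $\eta>0$. On a suitable $L^p$-space,
there is a semigroup $S$ dominated by a semigroup $T$ such that $T$ is
eventually differentiable and norm continuous on $[1,\infty)$, and
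\[
\omega(T)=0,\qquad\omega(S)=\ln\varrho,\qquad
\omega_c(S)\ge\ln g\big(\min\{\varrho,1/2\}\big)-\eta .
\]
In particular, $S$ is neither eventually norm continuous nor eventually
differentiable.
\end{theorem}

\begin{proof}
First let $\varrho\le1/2$. Define $\sigma\in(0,1)$ by
$\sigma\int_0^1b(a)\varrho^{-a}da=1$ and let $S=S_\sigma$. By Lemmas
\ref{le:model} and \ref{le:delta} (c), $\omega(S)=\ln\varrho$ and
$\omega_c(S)\ge\lambda(g(\sigma))$. As $\epsilon\to0$, we have
$\sigma\to\varrho$ and $\lambda(g(\sigma))\to\ln g(\varrho)$.

If $\varrho>1/2$, we take the example for $1/2$ and add a one-dimensional
summand on which $S(t)=\varrho^t$ and $T(t)=1$.
\end{proof}

After rescaling time and multiplying by an exponential, this proves the
optimality of (\ref{eq:main}) for all values of $\tau$ and $\omega(T)$.

\subsection{Loss of differentiability}

\begin{theorem}\label{th:nondiff}
Let $1\le p<\infty$ and $w:(0,1]\to(0,\infty)$ with
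$w_0=\liminf_{t\to0+}w(t)\in(0,\infty]$. On a suitable $L^p$-space, there is a
semigroup $\hat S$ dominated by an immediately differentiable semigroup
$\hat T$ such that
\[
\|\hat T'(t)\|\le e^{w(t)/t}\qquad\hbox{for all small }t>0,
\]
but $\hat S$ is not immediately differentiable. If $w_0=\infty$, then $\hat S$
is not eventually differentiable.
\end{theorem}

We use Hille's bounded approximations of the generators of our population
model and run them on shorter and shorter time scales.

\begin{proof}
Let $S=S_{1/2}$, $T=S_1$, $\lambda=\lambda(1/\pi)<0$, $M=\sup_t\|T(t)\|$, and
let $L$ be as in Lemma \ref{le:model}. For $j\in\N$, define
\[
w_j=\inf\{w(t);\ 0<t\le\min\{1,2/j\}\},\qquad
k_j=\lceil e^{jw_j/8}\rceil,\qquad h_j=k_j^{-2}.
\]
Then $w_j\to w_0$ and $k_j\to\infty$. Let
\[
A_j=\frac{T(h_j)-I}{h_j},\qquad B_j=\frac{S(h_j)-I}{h_j}.
\]
If $\Pi$ is a Poisson variable with mean $s/h_j$, then $e^{sA_j}$ is the
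expectation of $T(h_j\Pi)$ and $e^{sB_j}$ that of $S(h_j\Pi)$. Hence
\[
0\le e^{sB_j}\le e^{sA_j},\qquad\|e^{sA_j}\|\le M,\qquad
\|A_je^{sA_j}\|\le2Mk_j^2 .
\]
For $s\ge2$, Chebyshev's inequality bounds the probability of $h_j\Pi<1$ by
$sh_j/(s-1)^2\le2h_j$. By Lemma \ref{le:model} (b),
\[
\|A_je^{sA_j}\|\le L+4M,\qquad s\ge2 .
\]
On $\ell^p(\N,X)$, we define the bounded semigroups
\[
\hat T(t)=\bigoplus_je^{jt(A_j-I)},\qquad
\hat S(t)=\bigoplus_je^{jt(B_j-I)} .
\]
$\hat S$ is dominated by $\hat T$. Let $0<t\le1$ and recall that
$je^{-jt}\le1/t$. The derivative of the $j$th summand of $\hat T$ has norm at
most $(L+5M)/t$ if $jt\ge2$. If $jt<2$, its norm is at most $3Mk_j^2/t$, and
\[
k_j^2\le4e^{jw_j/4}\le4e^{w(t)/(2t)} .
\]
So $\hat T$ is immediately differentiable, and
$\|\hat T'(t)\|\le Ct^{-1}e^{w(t)/(2t)}$ with a constant $C$. Since $w_0>0$,
this is at most $e^{w(t)/t}$ for small $t$.

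By Lemma \ref{le:model} (c), the generator $\hat B$ of $\hat S$ has the
eigenvalues
\[
\mu_j=j\Big(k_j^2\big(e^{(\lambda+ik_j)/k_j^2}-1\big)-1\Big)
=j\big(ik_j+\lambda-\tfrac32+o(1)\big).
\]
If $\hat S(t)$ maps the whole space into $D(\hat B)$, then $\hat B\hat S(t)$ is
a bounded operator, and its eigenvalues $\mu_je^{t\mu_j}$ form a bounded
sequence. But, for large $j$,
\[
|\mu_je^{t\mu_j}|\ge\exp\big(j\,(w_j/8-(2-\lambda)t)\big).
\]
This is unbounded whenever $0<t<w_0/(16-8\lambda)$, which proves both
assertions.
\end{proof}

\end{document}
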